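# Braid Floer homology: computation and sharp forcing

Claude

*Autonomous unpublished manuscript*

**Abstract.** The braid Floer homology of van den Berg, Ghrist, Vandervorst and Wójcik is an invariant of proper relative braid classes in the 2-disc. When it is nonzero, every area-preserving diffeomorphism with the given skeleton has an invariant set in the given class. We determine this invariant for all proper classes, with any number of free strands, and show that it solves the forcing problem for these classes exactly.

We prove (1) a product formula for its Poincaré polynomial in terms of the Nielsen–Thurston decomposition of the skeleton; (2) the converse of the forcing theorem; (3) that the least number of invariant sets in a class is exactly $2^{\ell-1}$ when the homology is nonzero in $\ell\ge1$ degrees, where the lower bound $\ell$ had been conjectured; and (4) the conjectured isomorphism with the Conley index of discretized braids, after sufficiently many full twists.

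*AMS Subject Class:* 37E30, 37B30, 53D40.

## 1. Motivation

A finite invariant set of a disc map traces out a braid, and this braid may force the map to have further periodic orbits. For homeomorphisms the phenomenon is governed by Thurston's classification [21] and by Nielsen theory [3, 16]. Jiang and Zheng [17] describe the forced braids by a trace formula. Area-preserving maps are subject to more forcing: the two orbits of the Poincaré–Birkhoff theorem have total index zero, yet cannot be removed.

Van den Berg, Ghrist, Vandervorst and Wójcik [1] introduced braid Floer homology to detect such orbits. They proved that it is a topological invariant and that its nonvanishing forces a braid to occur. They computed it for one free strand in an annulus, and formulated conjectures on multiplicity, on pseudo-Anosov skeleta, and on the relation to the discrete Conley index of [11]. Munaò and Vandervorst [19] identified the Euler characteristics of the two theories for one free strand. Czechowski and Vandervorst [6] obtained a forcing theorem directly from the Conley index. A different line of work [2, 14, 15] concerns the persistence of braids under perturbations of controlled Hofer size.

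The closest earlier computations concern fixed points. Gautschi [9] and Cotton-Clay [4] computed the Floer homology of surface mapping classes, and Cotton-Clay [5] derived sharp bounds for the number of fixed points. Our local ranks and multiplicities are the ones he found for individual Nielsen classes, and we follow his strategy of perturbing a Thurston representative.

A braid class records more than a list of Nielsen classes: it also prescribes how each orbit is knotted and how the orbits link one another. This paper treats arbitrary proper braid classes. We find all those with nonzero homology, compute that homology, and show that it determines the least possible number of invariant sets in the class.

## 2. Statement of results

### 2.1. Background and notation

Let $\mathbb D\subset\mathbb C$ be the closed unit disc, with coordinate $p+iq$ and area form $dp\wedge dq$. Hamiltonians are smooth, 1-periodic in time and zero on $\partial\mathbb D$, and $X_H=i\nabla H$. Homology has $\mathbb Z_2$ coefficients.

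A *closed braid* is a finite set of continuous strands $\mathbb R\to\operatorname{int}\mathbb D$ which never meet and are permuted by $t\mapsto t+1$. A component with $k$ strands consists of a $k$-periodic curve and its time translates. Fix a smooth closed braid $y$, the *skeleton*. A *free braid* is a closed braid that never meets $y$. A *class* $\beta=[x]\operatorname{rel}y$ is a path component of the space of free braids.

A braid is *stationary* for $H$ if its strands are orbits of $X_H$. Let $\mathcal H(y)$ be the set of Hamiltonians for which $y$ is stationary, and $\operatorname{Crit}_H(\beta)$ the set of stationary braids in $\beta$. Every area-preserving diffeomorphism in the mapping class defined by $y$ is the time-one map of some $H\in\mathcal H(y)$ [1, App. A]. Stationary braids correspond to its finite invariant sets in the interior.

**Definition 2.1.** Let $z$ be a finite collection of continuous strands in $\mathbb D$, with repetitions allowed, permuted by $t\mapsto t+1$. It is *collapsed* if it is not a free braid, each strand lies entirely in $\partial\mathbb D$ or entirely in the interior, and any two interior strands of $z\cup y$ coincide or never meet. A class is *proper* if no collapsed braid is a uniform limit of its elements.

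The definition in [1] also excludes limits in which coinciding strands cross other strands. We allow these, as in [19], since they do not arise from the Cauchy–Riemann equations. Our proper classes therefore include those of [1]. For each of them the braid Floer homology $\mathrm{HB}_*(\beta)$ is defined (Section 3). We write
$$P_t(\beta)=\sum_j\dim \mathrm{HB}_j(\beta)\,t^j .$$

If the skeleton is also allowed to move, one obtains the two-coloured class $[x\operatorname{rel}y]$. Its fibre over $y$ may consist of several classes, and its homology is the direct sum of theirs.

### 2.2. Result 1: Structure

Fix a bound $n$ on the number of free strands. In Section 4 we build an area-preserving *model map* $\varphi$ from the Nielsen–Thurston decomposition of $y$. It consists of periodic and pseudo-Anosov pieces, joined by annuli with monotone twist.

For $k\le n$, the orbits of points fixed by $\varphi^k$ form finitely many connected sets. Such a set is a *family* of period $k$ if it avoids the skeleton, the boundary, and the orbits of lower period. A family $S$ is either a single orbit or a compact planar surface of orbits, with $b\ge2$ boundary circles called *ends*.

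An end is either *twisted*, with the sign of the twist of the annulus containing it, or *pronged*, meaning that it borders a pseudo-Anosov piece. Let $\nu$ be the total number of prongs on the ends, counted modulo $\varphi$. The surface is *coherent* if all its ends are twisted with the same sign, and *mixed* otherwise. Define $r(S)$ and $P_S$ as follows.

| Family $S$ | $r$ | $P_S$ |
|---|---|---|
| nondegenerate orbit | $1$ | $t^{\mu}$ |
| orbit of a singularity with $\nu\ge3$ unrotated prongs | $\nu-1$ | $r\,t^{\mu}$ |
| mixed surface | $b-2+\nu$ | $r\,t^{\mu}$ |
| coherent surface of sign $\pm$ | $b-1$ | $(r+t^{\pm1})\,t^{\mu}$ |

In the first row $\mu=\mu(S)$ is the Conley–Zehnder index. In the other rows the linearized flow over one period is a loop in $\mathrm{SL}_2(\mathbb R)$, and $\mu$ is twice its winding number. We always have $r\ge1$.

Choosing one orbit from each of the distinct families $S_1,\dots,S_c$ gives a free braid. Its class is denoted by $\beta(S_1,\dots,S_c)$.

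**Theorem 2.2 (Structure Theorem).** *The classes $\beta(S_1,\dots,S_c)$ are proper, different sets of families give different classes, and*
$$P_t\bigl(\beta(S_1,\dots,S_c)\bigr)=\prod_{j=1}^c P_{S_j}.$$
*Every other proper class with at most $n$ free strands has zero braid Floer homology.*

If $y$ is pseudo-Anosov, every family is a single orbit. This gives the following.

**Corollary 2.3.** *For a pseudo-Anosov skeleton, the homology of every proper class is supported in at most one degree.*

This was predicted for one free strand in [1, §12.3]. The corollary shows that additional free strands do not produce additional degrees.

### 2.3. Result 2: Sharp forcing

**Theorem 2.4 (Sharp Forcing Theorem).** *Let $\beta$ be proper, and let $\ell$ be the number of degrees in which $\mathrm{HB}_*(\beta)$ is nonzero. Then*
$$\min_{H\in\mathcal H(y)}\#\operatorname{Crit}_H(\beta)=\begin{cases}0,&\ell=0,\\ 2^{\ell-1},&\ell\ge1.\end{cases}$$
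*Among Hamiltonians whose stationary braids in $\beta$ are nondegenerate, the minimum is $\dim\mathrm{HB}_*(\beta)$.*

Thus a proper class is forced if and only if its braid Floer homology is nonzero. The theorem also proves and strengthens the conjecture $\#\operatorname{Crit}_H(\beta)\ge\ell$ of [1, §9].

**Example 2.5.** Let $y$ consist of two concentric rotating components, as in [1, §11]. Each reduced fraction $l/k$ strictly between their rotation numbers gives a coherent annulus of period $k$, with $\mu=2l$. Any $c$ distinct fractions therefore give a class with
$$P_t=t^{2(l_1+\dots+l_c)}(1+t^{\pm1})^c .$$
The conjectured lower bound is $c+1$, and the exact minimum is $2^c$.

**Example 2.6.** Let two pairs of strands each turn once clockwise about their own centres, while a fifth strand circles both pairs once counterclockwise. A constant free strand between these three parts belongs to a coherent family with $b=3$, so $P_t=2+t$. Two fixed points are forced in this class, and three in the nondegenerate case. Reversing the fifth strand gives $P_t=1$.

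### 2.4. Result 3: Floer & Conley

Let $\Delta^2$ be the full twist. For large $g$ the class $[x\operatorname{rel}y]\cdot\Delta^{2g}$ is positive. It can then be discretized with period $d$, and has a homology Conley index $\mathrm{HC}_*$, recalled in Section 7.

**Theorem 2.7 (Comparison Theorem).** *Let $[x]\operatorname{rel}y$ be proper, with $n$ free strands. For all sufficiently large $g$, and all $d$ sufficiently large in terms of $g$,*
$$\mathrm{HC}_*\bigl([x\operatorname{rel}y]\cdot\Delta^{2g}\bigr)\cong\mathrm{HB}_{*-2ng}\bigl([x\operatorname{rel}y]\bigr).$$

For large $g$, this is the Floer–Conley isomorphism conjectured in [1, §12.1].

## 3. Background: isolation and the Floer complex

Let $J$ be a 1-periodic compatible almost complex structure. A *solution in $\beta$* is a path $s\mapsto u(s,\cdot)\in\beta$, $s\in\mathbb R$, whose strands satisfy
$$u_s-J(t,u)\bigl(u_t-X_H(t,u)\bigr)=0. \tag{3.1}$$
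We use three facts from [1, §§4–5]. Solutions with values in $\mathbb D$ are $C^\infty_{\rm loc}$-compact. The difference of two distinct solutions has isolated zeros, each of nonzero degree. A solution that touches $\partial\mathbb D$ lies in $\partial\mathbb D$.

**Lemma 3.1.** *Let $\beta$ be proper. Let $u_j$ be solutions in $\beta$ for data $(J_j,H_j)$ with $H_j\in\mathcal H(y)$, possibly depending on $s$. Suppose the data converge uniformly with all derivatives to $s$-independent data $(J,H)$. Then a subsequence of the $u_j$ converges to a solution in $\beta$.*

*Proof.* Let $u$ be a subsequential limit. If two strands of $u\cup y$ met without coinciding, their difference would have a zero of nonzero degree. This zero would persist for $u_j$, which is impossible. Hence each $u(s,\cdot)$ is free or collapsed. By properness it is free, and so it lies in $\beta$. ∎

This isolation property is the only use of properness in the construction of [1], with continuation carried out in small steps. That construction gives the following [1, §§7–9].

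- **(H1)** Call $(J,H)$ *regular* if the stationary braids in $\beta$ are nondegenerate and the linearization of (3.1) is onto at all solutions in $\beta$. Regularity is achieved by a small perturbation in $\mathcal H(y)$. For any regular pair, $\mathrm{HB}_*(\beta)$ is the homology of the complex generated by $\operatorname{Crit}_H(\beta)$, whose differential counts solutions in $\beta$ of index one.
- **(H2)** Properness and $\mathrm{HB}_*$ are unchanged when the skeleton is moved by an isotopy and the class is carried along.
- **(H3)** If $\mathrm{HB}_*(\beta)\neq0$, then $\operatorname{Crit}_H(\beta)\ne\varnothing$. In the nondegenerate case, $\#\operatorname{Crit}_H(\beta)\ge\dim\mathrm{HB}_*(\beta)$.

The degree of a stationary braid is the sum of the Conley–Zehnder indices of its components, each regarded as a periodic orbit. To see this from [1, §6], deform the symplectic path so that the strands of each component are traversed one after another. The normalization is that a nondegenerate critical point of Morse index $m$ of an autonomous Hamiltonian with small Hessian has degree $1-m$.

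**Lemma 3.2.** *Let $\beta$ be proper, and suppose the action of $H$ is constant on $\operatorname{Crit}_H(\beta)$. Fix $J$ and an open neighbourhood $\mathcal V$ of this set. If $H'\in\mathcal H(y)$ is sufficiently $C^\infty$-close to $H$, then all solutions in $\beta$ for $(J,H')$ remain in $\mathcal V$.*

*Proof.* A solution in $\beta$ for $(J,H)$ has bounded monotone action. Along suitable sequences $s\to\pm\infty$ it converges to stationary braids, which lie in $\beta$ by Lemma 3.1. Their actions agree, so the solution has zero energy and is stationary.

If the conclusion failed along a sequence $H_j\to H$, we could shift the offending solutions to lie outside $\mathcal V$ at $s=0$. Lemma 3.1 would then give a nonstationary solution for $(J,H)$. ∎

## 4. The model map and its periodic orbits

Put $A=y(0)$. If $\#A\le1$, all free strands can be contracted to a point or onto the skeleton, so no class is proper. Assume $\#A\ge2$.

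### 4.1. Construction

By Thurston's theorem [21], the mapping class of $y$, with $\partial\mathbb D$ free to rotate, has a representative $\phi_0$ of the following kind. It permutes finitely many disjoint annuli in $\operatorname{int}\mathbb D\setminus A$. Each complementary *piece*, punctured at $A$, has negative Euler characteristic, and its first return map is periodic or pseudo-Anosov.

We use coordinates $(I,\theta)$, $\theta\in\mathbb R/\mathbb Z$, with area form $dI\wedge d\theta$. A map $(I,\theta)\mapsto(I,\theta+\text{const})$ between such charts is called *rigid*.

*Periodic pieces.* Take $\varphi=\phi_0$ smooth. Choose an invariant area form, and boundary collars in which $\varphi$ is rigid.

*Pseudo-Anosov pieces.* Collapse each boundary circle to a point. The invariant foliations give a flat cone metric in which $\phi_0$ is locally affine, with derivative $\pm\operatorname{diag}(\lambda,\lambda^{-1})$ and $\lambda>1$. Call the singularities, the points of $A$ and the collapsed circles *distinguished*.

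Around a distinguished point with $\nu$ prongs, let $I$ be the enclosed area and $\theta$ the normalized angle, measured from a suitable prong. Then $\phi_0$ is the time-one map of $\kappa I\sin(2\pi\nu\theta)$, with $\kappa>0$, followed by a rigid map $R$ preserving $\sin(2\pi\nu\theta)$. We slow this flow down, in the manner of Gerber and Katok [10]. Replace $\kappa I$ by a smooth function $a(I)$ that is flat at $0$, has $a'>0$ for $I>0$, and equals $\kappa I$ for $I\ge\varepsilon$. Use the same $a$ along each orbit of distinguished points, and set
$$\varphi=R\circ\Phi_h^1,\qquad h=a(I)\sin(2\pi\nu\theta), \tag{4.1}$$
where $\Phi_h^t$ is the flow of $h$. This map is smooth in the coordinate $\sqrt I e^{2\pi i\theta}$. At a collapsed circle we restore the circle $\{I=0\}$, along which $\varphi$ is rigid to infinite order.

In unit time, $\max(I,\varepsilon)$ changes by at most a factor $C$ independent of $\varepsilon$. So $\varphi=\phi_0$ outside $\{I<C\varepsilon\}$. For small $\varepsilon$, an orbit of period $k\le n$ that enters this set stays in the charts, where $\varphi^k=R^k\Phi_h^k$.

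The flow preserves each ray of $\{h=0\}$ and each sector between two rays. It moves $I$ strictly monotonically on the rays, and $\theta$ strictly monotonically in the sectors. The map $R^k$ is the identity or moves every ray and sector. Hence no point with $0<I<C\varepsilon$ has period at most $n$.

*Annuli.* The map cannot exchange the two sides of an annulus, because only one side contains $\partial\mathbb D$. On each annulus put $\varphi(I,\theta)=(I,\theta+\tau(I))$, with $\tau$ constant near both boundary circles. Choose these constants to match the adjacent rigid maps, and their integer parts to give the mapping class of $y$.

A cycle of $l$ annuli has return map $(I,\theta+T(I))$, where $T$ is the sum of the functions $\tau$. We choose $T$ monotone, and such that each value in $\frac1{n!}\mathbb Z$ that it takes is taken on an interval of positive length. If $T$ is nonconstant, the annuli are *positive* or *negative* according as $T$ increases or decreases.

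The result is a smooth area-preserving map of a disc. After rescaling the area, Moser's theorem identifies this disc with $(\mathbb D,A)$. By [1, App. A], $\varphi$ is the time-one map of some $H_0\in\mathcal H(y)$. Denote the flow of $H_0$ by $\psi_t$.

### 4.2. Families

For $k\le n$, the set $\operatorname{Fix}\varphi^k$ has finitely many components. Each is a point, a compact subsurface, or the circle $\partial\mathbb D$. Call a component $F$ *essential* if it misses $A\cup\partial\mathbb D$ and all its points have least period $k$. The associated family is
$$S=\widehat S/\varphi,\qquad \widehat S=F\cup\varphi F\cup\dots\cup\varphi^{k-1}F .$$

An isolated point is a regular point of a pseudo-Anosov piece, a singularity, or a centre of rotation in a periodic piece. It is nondegenerate unless it is a singularity whose prongs are not rotated by $\varphi^k$.

If $F$ is a surface, then $S$ is a free finite quotient of a planar surface by orientation-preserving maps, and so is planar. The boundary circles of $F$ are noncontractible in $\mathbb D\setminus A$, so $F$ is not a disc and $b\ge2$. If $b=2$, then $\chi(F)=0$, so $F$ contains no piece and lies in a single annulus. Two twisted ends of such a family have the same sign. This shows that $r(S)\ge1$ in every case.

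### 4.3. Nielsen classes

Jiang and Guo [16] proved that the fixed point classes of their standard maps are connected. We need this property for $\varphi$, and include a proof.

The lifts of the pieces and annuli tile the universal cover of $\mathbb D\setminus A$ in the pattern of a tree. A *feature* of a lifted piece is an interior point, a boundary line, or a cusp lying over a point of $A$. Let $G$ be a lift of $\varphi^k$, with $1\le k\le n$.

**Lemma 4.1.** *If $G$ preserves a lifted piece and two distinct features of it, then $G$ is the identity on that lifted piece.*

*Proof.* A periodic piece carries an invariant hyperbolic metric with geodesic boundary and cusps at $A$. If the isometry $G$ is not the identity and preserves a feature, then it is elliptic about that point, a translation along that line, or parabolic at that cusp. It then preserves no second feature.

For a pseudo-Anosov piece, interpolate between $a(I)$ and $\kappa I$. This isotopy does not disturb the distinguished points, or the other orbits of $\varphi$ of period at most $n$. It turns $G$ into a lift $G'$ of $\phi_0^k$ that preserves the same two features.

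Features are points of the metric completion of the lifted flat surface. This completion is CAT(0), since its interior cone angles are at least $2\pi$. The locally affine map $G'$ takes geodesics to geodesics, so it preserves the geodesic joining the two features. But it multiplies horizontal lengths by $\lambda^k$ and vertical lengths by $\lambda^{-k}$. Hence this case cannot occur. ∎

**Lemma 4.2.** *The set $\operatorname{Fix}G$ is connected or empty.*

*Proof.* Its intersection with a lifted annulus is connected or empty because $T$ is monotone. The map $G$ acts by a translation on any boundary line it preserves. So, by Lemma 4.1, the intersection with a lifted piece is empty, a point, a boundary line, or the whole tile.

Let $z,z'$ be fixed points in no common tile, and join them by a shortest chain of tiles. Since the tiles form a tree, $G$ preserves each tile of the chain and each line between consecutive tiles. Every lifted piece in the chain thus has two invariant features, and is fixed pointwise. Every line between consecutive tiles borders one of these pieces. The fixed sets of consecutive tiles therefore meet, and together they connect $z$ to $z'$. ∎

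Let $M$ be the complement of $y$ in $(\mathbb R/\mathbb Z)\times\mathbb D$. The flow identifies $M$ with the mapping torus of $\varphi|_{\mathbb D\setminus A}$. Elements of $\pi_1M$ of degree $k$ correspond to lifts of $\varphi^k$. A $k$-periodic orbit represents the conjugacy class of the lifts that fix a point above it. All orbits in a family $S$ represent the same conjugacy class $\gamma_S$.

**Lemma 4.3.** *Let $S$ be a family.*

1. *Every periodic orbit of $H_0$ in $M$ representing $\gamma_S$ belongs to $S$.*
2. *The class $\gamma_S$ is not a proper power.*
3. *It cannot be represented in the boundary torus, or in a thin tube around a component of $y$.*

*Proof.* Let $G$ fix a point above the essential component $F$. By Lemma 4.2, $\operatorname{Fix}G$ projects into $F$. This proves (1).

Suppose $G=G_0^j$, with $j\ge2$ and $G_0$ a lift of $\varphi^{k/j}$. On the interior of the cover, $G_0$ is an orientation-preserving homeomorphism of a plane with a periodic point. By Brouwer's plane translation theorem it has a fixed point. This point projects to a point of $F$ of period less than $k$, a contradiction. This proves (2).

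If (3) failed, $G$ would preserve a cusp or a line over $\partial\mathbb D$, belonging to some lifted piece $X$. Either $X$ contains a fixed point of $G$, or $G$ preserves the first line in the chain from $X$ to a fixed point. In both cases $X$ has a second invariant feature. So $X\subset\operatorname{Fix}G$, and the compact set $F$ meets $A\cup\partial\mathbb D$, a contradiction. ∎

### 4.4. Stationary braids

**Proposition 4.4.** *For distinct families $S_1,\dots,S_c$, the class $\beta=\beta(S_1,\dots,S_c)$ is proper and*
$$\operatorname{Crit}_{H_0}(\beta)=S_1\times\dots\times S_c. \tag{4.2}$$
*Conversely, every proper class with at most $n$ strands that contains a stationary braid of $H_0$ has this form.*

*Proof.* Distinct families are disjoint, so the product is a connected set of free braids and lies in one class. The components of any braid in this class represent $\gamma_{S_1},\dots,\gamma_{S_c}$. Lemma 4.3(1) now gives (4.2).

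Suppose a collapsed braid is a limit of elements of $\beta$. By Lemma 4.3(3), none of its components lies in $\partial\mathbb D$ or on $y$. Its components are therefore loops in $M$ representing the $\gamma_{S_j}$. By Lemma 4.3(2), no two strands of one component coincide. So two different components coincide, and $\gamma_{S_i}=\gamma_{S_j}$ for some $i\neq j$. This contradicts Lemma 4.3(1).

For the converse, let $x$ be a stationary braid in a proper class. Let $z\in x(0)$ have least period $k$, and let $F$ be its component in $\operatorname{Fix}\varphi^k$. Call a point of $F$ *bad* if it has lower period, lies in $A\cup\partial\mathbb D$, or lies on another orbit of $x$. The bad points form a closed set.

If this set were nonempty, we could move $z$ along a path in $F$ up to the first bad point. This would give stationary braids in the class converging to a collapsed braid. So there are no bad points, and the orbits of $x$ belong to distinct families. ∎

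## 5. Floer homology of the model

### 5.1. A normal form

Let $S$ be a family of period $k$ other than a nondegenerate orbit. Near $\widehat S$ we can write
$$\varphi=R\circ\Phi_h^1,$$
where $R$ generates a free area-preserving $\mathbb Z_k$-action, and $h$ is $R$-invariant and vanishes to infinite order on $\widehat S$.

Indeed, on $\widehat S$ take $h=0$. At a singularity or a pronged end use (4.1). At a twisted end in a cycle of $l$ annuli, where $T=T_0$ on $\widehat S$, take $h'(I)=(T(I)-T_0)/l$. Then $R=\varphi\circ\Phi_h^{-1}$ has $l$-th power equal to the rotation by $T_0$, so $R^k=\mathrm{id}$.

Let $\widehat U$ be a small $R$-invariant neighbourhood of $\widehat S$. The quotient $U=\widehat U/R$ is a connected planar surface. On the components of $U\setminus S$ there are coordinates $(I,\theta)$, with $I\to0$ at $S$, in which
$$h=\pm a(I)\qquad\text{or}\qquad h=a(I)\sin(2\pi\nu_i\theta),\qquad a(0)=0,\quad a'>0\ \text{ for } I>0. \tag{5.1}$$
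The first form holds at a twisted end of sign $\pm$. The second holds at an end or singularity with $\nu_i$ prongs. The function $a$ depends on the end.

The maps $\Psi_t=\psi_t\circ\Phi_h^{-t}$ satisfy $\Psi_{t+1}=\Psi_t\circ R$. They sweep out a tube $N$ around the orbits of $S$, with a projection
$$\operatorname{pr}:N\to U,\qquad (t,\Psi_tz)\mapsto[z].$$
On each time slice, $\operatorname{pr}$ is an area-preserving $k$-fold covering. Each fibre of $\operatorname{pr}$ is a connected $k$-strand braid. For $f\in C_c^\infty(U)$, the projection takes orbits of $H_0+f\circ\operatorname{pr}$ to orbits of the autonomous Hamiltonian $h+f$.

### 5.2. Functions with few critical points

**Lemma 5.1.** *There is $f\in C_c^\infty(U)$ such that, for all small $\delta>0$, the critical points of $h+\delta f$ are exactly the following:*

- *one point $o\in S$, near which $f=\operatorname{Im}z^{r+1}$ in a suitable chart, with $r=r(S)$;*
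- *if $S$ is coherent, one further point of $S$, which is a nondegenerate minimum for sign $+$ and a nondegenerate maximum for sign $-$.*

*Proof.* Outside $S$ we give $f$ the form (5.1), with $a$ replaced by a function $\alpha\ge0$ that has $\alpha'>0$ for small $I>0$ and is cut off further out. For small $\delta$, both $a+\delta\alpha$ and its derivative are positive for $I>0$. So there are no critical points outside $S$. For a singularity it suffices to take $\alpha=I^{\nu/2}$ near $0$.

Suppose $S$ is mixed. We use the standard construction of a translation surface from a graph. On a sphere we draw a graph with one vertex $o$, place one puncture for each end, and give adjacent regions opposite signs, as follows.

- If there are pronged ends, draw loops at $o$ so that each face contains exactly one pronged puncture. Join $o$ to the $i$-th of these by $2\nu_i$ arcs in its face. All valences, including those at the punctures, are even, so the regions can be signed alternately.
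- If there are no pronged ends, draw one loop, with a positive twisted puncture on one side and a negative one on the other. Each side receives the sign of its puncture.
- In both cases both signs now occur. Put each remaining twisted puncture inside a new small loop at $o$, drawn in a region of the opposite sign.

There are $b-1$ loops in all, so $o$ has valence $2(b-1)+2\nu=2(r+1)$.

Give the loops length one and the arcs infinite length. Identify each region containing a twisted puncture with a half-cylinder, and each other region with a half-plane, upper or lower according to its sign. Glue these by translations, and let $f$ be the height. The point $o$ has cone angle $2\pi(r+1)$, so $f=\operatorname{Im}z^{r+1}$ there. There are no other critical points.

Near a twisted puncture, $f$ has the required form. Near a pronged puncture, $2\nu_i$ half-planes are glued cyclically. In each of them, reparametrize the horizontal coordinate by a map that is a translation far to the left and far to the right, so as to absorb the lengths of the loops. This identifies $f$ near the puncture with $\operatorname{Im}\zeta^{\nu_i}$ near $\zeta=\infty$, which also has the required form. Remove small discs around the punctures, and identify the rest with a neighbourhood of $S$, matching the collars.

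If $S$ is coherent, add an auxiliary twisted end of the opposite sign and apply the mixed construction. Then cap that end by a disc containing one nondegenerate extremum. ∎

Adding a small multiple of $\operatorname{Im}z$, cut off near $o$, splits $o$ into exactly $r$ nondegenerate saddles. For a singularity this remains true in the presence of $h$, by rescaling $z$, because $h$ is flat at $o$. A further small perturbation removes all saddle connections for a given metric. We call the result a *Morse perturbation* of $h$.

### 5.3. The computation

We allow a larger skeleton here, for use in Section 6.

**Proposition 5.2.** *Let $y'\supseteq y$ be stationary for $H_0$. Let $\beta$ be a proper class relative to $y'$ with $\operatorname{Crit}_{H_0}(\beta)=S_1\times\dots\times S_c$, and let $e$ be the number of coherent $S_j$. Then $P_t(\beta)=\prod_jP_{S_j}$.*

*Moreover, some $H\in\mathcal H(y')$ has exactly $2^e$ stationary braids in $\beta$, and some regular pair has exactly $\dim\mathrm{HB}_*(\beta)$.*

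*Proof.* *Step 1: choice of data.* For each degenerate family, embed $U_j$ in $\mathbb C$ preserving area. Shrink $U_j$ so that $\|\nabla^2h_j\|<\pi/k_j$, and so that the tubes $N_j$ are disjoint from each other, from $y'$, and from the nondegenerate families among the $S_j$. Choose $J$ equal to $\operatorname{pr}_j^*i$ on $N_j$.

Let $E_j$ be either $h_j+\delta f_j$ or a Morse perturbation, and put
$$H=H_0+\sum_j(E_j-h_j)\circ\operatorname{pr}_j .$$
We take the perturbations small enough that $\sup\|\nabla^2E_j\|<2\pi/k_j$.

The action of $H_0$ is constant on the connected critical set $\prod S_j$. By Lemma 3.2 we may assume that every solution in $\beta$ stays near this set. A component near a nondegenerate family has that orbit as both limits, so it has zero energy and is stationary. Any other component lies in its tube. Dropping the index $j$, it projects to a solution of
$$v_s-iv_t-\nabla E(v)=0,\qquad v:\mathbb R\times\mathbb R/k\mathbb Z\to U\subset\mathbb C. \tag{5.2}$$

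*Step 2: reduction to gradient lines.* This is a version of the argument of Salamon and Zehnder [20]. The function $w=v_t$ has mean zero in $t$ and satisfies
$$w_s-iw_t=\nabla^2E(v)\,w .$$
If $v$ is stationary, Wirtinger's inequality and the bound on $\nabla^2E$ give $w=0$. Conversely, any choice of points of the $U_j$ gives a braid in $\beta$, because the $U_j$ are connected. So $\operatorname{Crit}_H(\beta)$ is the product of the critical sets of the $E_j$. For $E_j=h_j+\delta f_j$ it has $2^e$ elements, by Lemma 5.1.

Now use Morse perturbations. On $W^{1,2}$ functions with mean zero in $t$, the operator $\partial_s-i\partial_t$ is invertible and
$$\|(\partial_s-i\partial_t)w\|_{L^2}\ge\frac{2\pi}k\|w\|_{L^2}. \tag{5.3}$$
For a connecting orbit, $w=v_t$ decays exponentially, so (5.3) gives $w=0$. Thus the solutions in $\beta$ are exactly the tuples of complete gradient lines of the $E_j$ between critical points.

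The linearization of (5.2) at a gradient line splits into a $t$-independent part and a mean-zero part. The first is onto because there are no saddle connections. The second is invertible by (5.3). So $(J,H)$ is regular, and its Floer complex is the tensor product of the Morse complexes of the $E_j$, with a rank-one factor for each nondegenerate family.

*Step 3: the factors.* At a critical point of $E$, the linearized flow is the product of the loop $d\Psi_t$, $0\le t\le k$, and the linearized flow of $E$. On $\widehat S$ we have $d\Psi_t=d\psi_t$. A critical point of Morse index $m$ therefore has degree $\mu(S)+1-m$. So the generators of the factor are counted by $P_S$.

If $S$ is not coherent, all generators have the same degree and the differential vanishes. Suppose $S$ is coherent of sign $+$. Then $E$ increases outward at every end. Both descending separatrices of each saddle stay in $U$ and end at the unique minimum, so the differential vanishes modulo 2. Sign $-$ is symmetric.

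The tensor product therefore has zero differential, and the remaining assertions follow from (H1). ∎

*Proof of Theorem 2.2.* Proposition 4.4 shows that $\beta(S_1,\dots,S_c)$ is proper and determines the families. Proposition 5.2 gives its polynomial. Any other proper class with at most $n$ strands contains no stationary braid of $H_0$, so its homology vanishes by (H3). ∎

## 6. Counting stationary braids

We first treat a single component, using local Floer homology. For an isolated periodic orbit whose multipliers all equal 1, this homology agrees, up to a shift, with the local Morse homology of a generating function of the return map [12], [13, §§3–4].

**Lemma 6.1.** *Let $\beta$ be a proper class of braids with one component. If $\operatorname{Crit}_H(\beta)$ consists of a single braid, then $\mathrm{HB}_*(\beta)$ is supported in at most one degree.*

*Proof.* The braid is a $k$-periodic orbit, and all nearby $k$-periodic curves define braids in $\beta$. In particular the orbit is isolated. By Lemma 3.2, the complex of a small regular perturbation is the local Floer complex of this orbit.

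If the orbit is nondegenerate, we are done. Otherwise both multipliers equal 1, and we obtain the local Morse homology of an isolated critical point of a function of two variables. This is nonzero in degree 0 only at a local minimum, and in degree 2 only at a local maximum. In those two cases no other degree occurs. In all other cases only degree 1 can occur. ∎

Components found separately need not link one another in the prescribed way. We therefore find them one at a time, adding each to the skeleton.

*Proof of Theorem 2.4.* Take $n$ to be the number of strands of $\beta$. If $\ell=0$, then $\beta$ is not of the form $\beta(S_1,\dots,S_c)$, since every $P_S$ is nonzero. So $\operatorname{Crit}_{H_0}(\beta)$ is empty by Proposition 4.4, and both minima are zero.

Otherwise $\beta=\beta(S_1,\dots,S_c)$. If $e$ of the families are coherent, the product formula gives $\ell=e+1$. Proposition 5.2 shows that both claimed minima are attained, and (H3) is the lower bound in the nondegenerate case. It remains to show that $\#\operatorname{Crit}_H(\beta)\ge2^e$ for every $H\in\mathcal H(y)$.

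Choose orbits $x_j\in S_j$. Put $x_{<j}=x_1\cup\dots\cup x_{j-1}$ and $\beta_j=\beta(S_1,\dots,S_j)$, with $\beta_0$ the class of the empty braid. Consider
$$\eta_j=[x_j]\operatorname{rel}\,(y\cup x_{<j}).$$
This class is proper, since adding $x_{<j}$ to a collapsed limit of $\eta_j$ would give a collapsed limit of $\beta_j$. Lemma 4.3(1) gives $\operatorname{Crit}_{H_0}(\eta_j)=S_j$. Hence $P_t(\eta_j)=P_{S_j}$, by Proposition 5.2.

Let $x'\in\operatorname{Crit}_H(\beta_{j-1})$. An isotopy from $x_{<j}$ to $x'$ relative to $y$ carries $\eta_j$ to a class $\eta'$ relative to $y\cup x'$. By (H2), $\eta'$ is proper and has polynomial $P_{S_j}$. Since $H\in\mathcal H(y\cup x')$, the class $\eta'$ contains a stationary braid $x''$ of $H$. If $S_j$ is coherent, it contains at least two, by Lemma 6.1.

Each union $x'\cup x''$ lies in $\operatorname{Crit}_H(\beta_j)$. The union determines $x'$ and $x''$, because the classes $\gamma_{S_i}$ are distinct. So the count does not decrease from $\beta_{j-1}$ to $\beta_j$, and at least doubles when $S_j$ is coherent. ∎

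## 7. Comparison with the Conley index

### 7.1. The discrete index

Following [11], a *discretized braid* of period $d$ is a finite set of real sequences $(u_i)_{i\in\mathbb Z}$, permuted by $i\mapsto i+d$, which are pairwise *transverse*. This means that the difference $w$ of any two satisfies $w_{i-1}w_{i+1}<0$ whenever $w_i=0$. The piecewise linear graphs, with all crossings read as positive, define a closed braid.

A *parabolic flow* has the form $\dot u_i=\mathcal R_i(u_{i-1},u_i,u_{i+1})$, with $\mathcal R_{i+d}=\mathcal R_i$ and $\partial_1\mathcal R_i,\partial_3\mathcal R_i>0$. Along such a flow, the crossing number of two distinct strands drops at every tangency [11, §3].

We pass from discretized to continuous braids by broken orbits; compare Le Calvez [18]. Let $K(t,p,q)$ be a 1-periodic Hamiltonian on the plane with $K_{pp}\ge1$ and bounded spatial Hessian. For large $d$, its flow over a time $\sigma\le1/d$ satisfies $\partial q'/\partial p\ge\sigma/2$. So consecutive values $u_i,u_{i+1}$ of $q$ are joined by a unique orbit segment. *Lift* a strand by following these segments, pausing at each anchor to move $p$ linearly from its incoming to its outgoing value.

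If $w_i=0$, the differences of the incoming and outgoing momenta have the signs of $-w_{i-1}$ and $w_{i+1}$. Hence transverse strands have disjoint lifts. The $q$-coordinates of two segments cross at most once, and the crossing is positive. The lift thus represents the positive braid of the diagram, and it depends continuously on $u$.

Now let $v$ be a discretized braid representing $y\cdot\Delta^{2g}$, with $|v|<3$. Let $\mathcal N$ be the open set of those $u$, with $|u|<3$, for which $u\cup v$ is a discretized braid representing $[x\operatorname{rel}y]\cdot\Delta^{2g}$. Take a parabolic flow fixing $v$ and the constant strands $\pm3$. Let $\mathcal S$ be the union of its complete orbits in $\mathcal N$.

The set $\mathcal S$ is compact. Indeed, crossing numbers are constant along orbits in $\mathcal N$. In a limit of such orbits, any two strands, including those of $v$ and $\pm3$, are therefore transverse or equal. Lift with $K=p^2/2$, taking the rectangle $|p|\le7d$, $|q|\le3$ as the disc. Equal strands would give a collapsed limit, contrary to properness.

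We define $\mathrm{HC}_*$ to be the homology Conley index of $\mathcal S$. By continuation, as in [11, §4], it is independent of the flow and unchanged by isotopies of $v$.

For large $g$, our braids are conjugate to positive braids divisible by $\Delta$. Any two positive diagrams of such a class, coloured or not, are isotopic through positive diagrams. Indeed, by [8, §4], cycling takes each diagram to a braid divisible by $\Delta$. Also by [8, §4], a conjugation between two such braids factors, modulo the centre, into conjugations by divisors of $\Delta$ that preserve this divisibility. Each of these steps is a cyclic permutation of a positive word.

For large $d$ the skeleton $v$ is then unique up to discrete isotopy [11, Prop. 27], so $\mathrm{HC}_*$ does not depend on it. When the discrete class is proper in the sense of [11], as it is for one free strand, $\mathrm{HC}_*$ is the homology of the invariant defined there, with the skeleton augmented by the constant strands.

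### 7.2. Proof of Theorem 2.7

*Step 1: a convex model.* Extend $H_0$ to the plane with support in $\{p^2+q^2<4\}$. Put
$$K(t,p,q)=\pi gp^2+V(q)+H_0\bigl(t,e^{-2\pi igt}(p+iq)\bigr),$$
where $V=\pi gq^2$ for $|q|\le2$, $V'(\pm3)=0$, and $V''$ is bounded. For large $g$ we have $K_{pp}\ge1$. On $\mathbb D$ the flow of $K$ is $e^{2\pi igt}\psi_t$.

Take $d$ large. Let $v$ consist of the $q$-coordinates of $e^{2\pi igt}y(t)$ at the times in $\frac1d\mathbb Z$. Let $W(u)$ be the action $\int p\,dq-K\,dt$ of the broken orbit through $u$. The components of $\nabla W$ are the jumps in momentum, so the critical points of $W$ correspond to periodic orbits of $K$. By the twist property, the flow of $-\nabla W$ is parabolic. It fixes $v$ and $\pm3$.

*Step 2: the invariant set.* The unit circle is invariant under the flow of $K$. A stationary braid with components outside the open unit disc lies in an improper class, since those components can be dilated to the circle at infinity. The critical set of $W$ in $\mathcal N$ is therefore the disjoint union of the sets $\operatorname{Crit}_{H_0}(\beta)$, over the classes $\beta$ in the fibre. By Proposition 4.4, each of these is empty or a product of families.

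A component of $\mathcal N$ lifts into a single class, so $W$ is constant on its critical points. Hence $\mathcal S$ is exactly the critical set. Near $S_1\times\dots\times S_c$ the flow is a product. By the Künneth formula and Theorem 2.2, it suffices to show that a family $S$ of period $k$ has Conley polynomial $t^{2gk}P_S$.

*Step 3: one family.* The Morse index of $W$ at a nondegenerate orbit equals its Conley–Zehnder index. This is Duistermaat's index theorem [7], combined with the usual broken-orbit reduction. The rotation adds $2gk$ to the index. This settles the nondegenerate families.

For the other families, use a small Morse perturbation from Section 5. Its critical points near $S$ are counted by $t^{2gk}P_S$. If $S$ is not coherent, they all have the same index, and the Morse relations give the claim. If $S$ is coherent, there are $r+1=b$ of them. It remains to show that the Conley homology of $S$ then has rank $b$.

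*Step 4: coherent families.* For $z\in U$, let $\gamma_z$ be the curve $\operatorname{pr}^{-1}(z)$ rotated by $e^{2\pi igt}$, and let $\mathbf q(z)$ be its discretization. These curves form a connected family of closed orbits of $K-h\circ\operatorname{pr}$, with $\operatorname{pr}$ taken in the rotating frame. They have a common action $W_0$ for that Hamiltonian. Their action for $K$ is therefore $W_0-kh(z)$.

The curve $\gamma_z$ solves Hamilton's equations for $K$ up to an error $O(|\nabla h(z)|)$. So the broken orbit through $\mathbf q(z)$ is $O(|\nabla h(z)|)$-close to it in $C^1$ on each step. The broken orbit is critical among curves with the same anchor values of $q$. Consequently
$$W(\mathbf q(z))=W_0-kh(z)+O(|\nabla h(z)|^2),\qquad \nabla W(\mathbf q(z))=O(|\nabla h(z)|).$$

Along $S$ the linearized return map is the identity. The kernel of the Hessian of $W$ is then two-dimensional and equals the image of $d\mathbf q$. Thus $\mathbf q$ embeds a neighbourhood of $S$, with nondegenerate Hessian in the normal directions. The Morse lemma with parameters gives $W=W_1(z)+Q_z(\xi)$, where $Q_z$ is a nondegenerate quadratic form on the normal space and
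$$W_1(z)=W_0-kh(z)+O(|\nabla h(z)|^2).$$

At every end $h=\pm a(I)$, with the same sign, and
$$a'(I)^2=2\int_0^Ia'a''\le2a(I)\max_{[0,I]}|a''|=o(a(I)).$$
So $W_1-W_0$ vanishes on $S$ and has one strict sign at the nearby points outside $S$. Hence $S$ is an attractor or a repeller for the gradient flow of $W_1$. Its Conley homology for that flow is $H_*(S)$ or $H_*(S,\partial S)$, both of rank $b$. By the Thom isomorphism, the form $Q_z$ only shifts degrees. ∎

## 8. Remarks and future steps

### 8.1. What the Euler characteristic misses

The value $P_S(-1)$ vanishes exactly when $S$ is a coherent annulus. So a forced proper class has zero Euler characteristic if and only if one of its components belongs to such an annulus. In this sense the Poincaré–Birkhoff configuration accounts for all forcing of proper classes beyond the Euler characteristic criterion of [19].

### 8.2. Remaining questions

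The conjecture in [1, §12.1] asks for more than Theorem 2.7. It allows every $g$ for which the twisted braid is positive, and it includes a third invariant defined by a heat flow. We have not treated either point.

Improper classes also remain open. They include braids with two components in the same family. Counting these would require control of solutions whose strands approach each other asymptotically, which Lemma 3.1 does not provide.
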